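# Spanning forests in regular planar maps: a short proof by one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou and Courtiel determined the generating function of $p$-valent planar maps equipped with a spanning forest. For $p=3,4$ they found a phase transition when the weight $u$ per component crosses $0$. We give a short, self-contained proof. Each coefficient is a contour integral of explicit functions, which we evaluate on a circle for $u>0$ and along a branch cut for $u<0$. The method also proves the estimate $c_u\rho_u^{-n}n^{-3}(\log n)^{-2}$ that they conjectured for cubic maps with $-1\le u<0$.

## 1. Results

Maps are planar and rooted at a corner. Fix $p\ge3$. Let $F(z,u)=\sum_n f_n(u)z^n$ count $p$-valent maps with a spanning forest, with weight $z$ per face and $u$ per non-root component. Primes on $F,R,S$ denote derivatives in $z$.

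Consider plane trees with $\ell\ge1$ inner vertices, all of degree $p$, and hence $k=(p-2)\ell+2$ leaves. The numbers of such trees with a marked leaf, and with a marked corner at an inner vertex, are classically
$$t_k=\frac{((p-1)\ell)!}{\ell!\,(k-1)!},\qquad t_k^c=\frac{p\ell}{k}\,t_k .$$
For other $k$ put $t_k=t_k^c=0$. Define
$$\theta(x,s)=\sum_{i,j\ge0}t^c_{2i+j}\frac{(2i+j)!}{i!^2j!}x^is^j,$$
$$\Phi_1(x,s)=\sum_{i\ge1,\,j\ge0}t_{2i+j}\frac{(2i+j-1)!}{(i-1)!\,i!\,j!}x^is^j,\qquad
\Phi_2(x,s)=\sum_{i,j\ge0}t_{2i+j+1}\frac{(2i+j)!}{i!^2j!}x^is^j .$$

**Theorem 1.** There is a unique pair $R,S\in z\,\mathbb Q[u][[z]]$ such that
$$R=z+u\Phi_1(R,S),\qquad S=u\Phi_2(R,S).\tag{1}$$
One has $F(0,u)=0$ and $F'=\theta(R,S)$. The series $F$ is differentially algebraic in $z$.

**Theorem 2.** Let $p\in\{3,4\}$ and $u\ge-1$. There are $c_u,\rho_u>0$ such that
$$f_n(u)\sim c_u\,\rho_u^{-n}\times\begin{cases}n^{-5/2}&u>0,\\ n^{-3}&u=0,\\ n^{-3}(\log n)^{-2}&-1\le u<0.\end{cases}$$

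*Quartic case.* Put $\Phi(x)=\Phi_1(x,0)=\sum_{i\ge2}\frac{(3i-3)!}{(i-1)!^2\,i!}x^i$. Then $\rho_u=\tau-u\Phi(\tau)$. For $u>0$, $\tau$ is the unique root of $u\Phi'(\tau)=1$ in $(0,1/27)$. For $u\le0$, $\tau=1/27$ and
$$\rho_u=\frac{1+u}{27}-\frac{\sqrt3\,u}{12\pi}.\tag{2}$$
The function $\rho_u$ is decreasing and $C^\infty$, and is analytic except at $0$. As $u\to0^+$, formula (2) holds with error $O(e^{-2\pi/(\sqrt3u)})$.

*Cubic case.* One has $\rho_u=\tau-u\Phi_1(\tau,\sigma)$, where $\sigma=u\Phi_2(\tau,\sigma)$. For $u>0$, the point $(\tau,\sigma)$ satisfies
$$(1-u\partial_x\Phi_1)(1-u\partial_s\Phi_2)=u^2\,\partial_s\Phi_1\,\partial_x\Phi_2.\tag{3}$$
For $u\le0$ it satisfies $64\tau=(1-4\sigma)^2$, the $\Phi_i$ being understood by analytic continuation. In that range, with $q=\sqrt{\pi^2(1-u^2)+8u^2}$,
$$\rho_u=\frac{3\pi^4(1-u^2)^2+96\pi^2u^2(1-u^2)+512u^4+16\sqrt2\,uq^3}{192\pi^4(1+u)^3},\tag{4}$$
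with limiting value $\rho_{-1}=\pi^2/384$. For $u<0$ and $z\to\rho_u^-$,
$$F'(z)=F'(\rho_u)-F''(\rho_u)(\rho_u-z)+(\beta+o(1))\frac{\rho_u-z}{\log(\rho_u-z)},\qquad \beta=\frac{4u-3\sqrt2\,q}{2u^2}.\tag{5}$$

The constants $c_u$ are given in (10), (11), (13) and (20).

### Previous work

Except for the cubic coefficient estimate with $u<0$, these results are due to Bousquet-Mélou and Courtiel [BC, Theorems 3.1, 4.1, 8.1 and 10.1]; see also [Co]. The case $u=0$ goes back to Mullin [Mu]. Matrix-model treatments, not fully rigorous, appear in [CS, BCS].

The only earlier proof of the asymptotics that I know is that of [BC]. It is also the basis of the asymptotics of Eulerian orientations in [BE]. It continues the implicit function $R(z)$ analytically, which for $u<0$ requires:

- positivity in $u+1$, proved with enriched blossoming trees;
- continuation theorems for implicit functions;
- an inversion theorem for $z\log z$ singularities;
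- the exclusion of other dominant singularities;
- a transfer theorem.

For $p=3$ the fourth step was left open. The coefficient estimate is conjectured in [BC, §11.1], and was known only for Cesàro means (see [BCS, §1.2]).

### What is new

Our proof uses none of these five steps. We write $f_n$ as an integral involving the *explicit* inverse function and push the contour onto its branch cut. The quartic estimate for $u<0$ then follows from dominated convergence (§5) and one inequality (§6). The same lemma proves the cubic conjecture (§7), of which I know no earlier proof.

For Theorem 1, [BC] quotes a map enumeration formula from [BG]. We prove that formula in §2 by a condensed form of the classical one-cut computation [BIPZ; BG, §3]. The contraction of the forest [Mu, BDG, CS, BC] and the transcendence-degree argument [BC] are not new. Neither is the general device of integrating along a cut (see [FS, Ch. VI]).

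### Standard facts used

Besides textbook analysis, we use two facts. First, algebraic power series are D-finite, and so are diagonals of D-finite series [Li].

Second, let $D=\mathbb C\setminus[1,\infty)$ and $K_a(y)={}_2F_1(a,1-a;1;y)$, with $0<a<1$. By [AS, 15.3.1 and 15.3.10],
$$K_a(y)=\int_0^1(1-ty)^{-a}\,d\mu_a(t)\quad(y\in D),\qquad K_a(1-\varepsilon)=-P(\varepsilon)\log\varepsilon+\tilde P(\varepsilon).\tag{6}$$
Here $\mu_a$ is the Beta$(1-a,a)$ probability law, $P$ and $\tilde P$ are real-analytic at $0$, and $P(0)=\sin(\pi a)/\pi$. As a solution of the hypergeometric equation, $K_a$ continues across $(1,\infty)$ from either side.

Powers and logarithms are principal. A value at a real point $y>1$ always means the limit from the upper half-plane.

## 2. Proof of Theorem 1

The series $\Phi_1$ has no term of degree below $2$, and the only possible such term in $\Phi_2$ is a multiple of $x$. So (1) determines the coefficients of $R$ and $S$ recursively.

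Put
$$U(x)=\sum_k t_kx^{k-1},\quad H(x)=\sum_k t^c_kx^k,\quad V(x)=x-uU(x),\quad X=w+S+R/w .$$
Write $\langle\cdot\rangle$ for the constant term in $w$, taken termwise. By the trinomial theorem, the values of $\theta,\Phi_1,\Phi_2$ at $(R,S)$ are $\langle H(X)\rangle$, $\langle wU(X)\rangle$, $\langle U(X)\rangle$. Thus (1) is equivalent to the first two of the identities
$$\langle V(X)\rangle=0,\quad \langle wV(X)\rangle=z,\quad \langle w^{-1}V(X)\rangle=z/R,\quad \langle XV(X)\rangle=2z.\tag{7}$$
The other two follow because $X$ is invariant under $w\mapsto R/w$.

**Contraction.** Let $W_k$ count maps whose root vertex has degree $k$, with weight $z$ per face and $ut_j$ per non-root vertex of degree $j$. In particular $W_0=z$.

In a forested map, cut each edge outside the forest at its middle. Each component becomes a $p$-valent tree, and the root component has a marked corner. Contract each tree to a vertex and rejoin the cut edges. Root the resulting map at the first leaf after the marked corner. The number of faces is unchanged.

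A rooted map has no automorphisms, so we may fix a half-edge at each vertex. A vertex of degree $j$ can then be expanded back in $t_j$ ways, or in $t_j^c$ ways if it is the root. Hence $F=\sum_k t_k^cW_k$, and it suffices to prove $\partial_zW_k=\langle X^k\rangle$.

**Solving Tutte's equation.** Any given coefficient of $W_k$, $R$ or $S$ in $z$ involves only finitely many $t_j$ (for $W_k$, by Euler's formula). So in this step we may truncate $V$ to a polynomial.

The root edge is either a loop, which splits the map in two, or can be contracted. Therefore
$$W_{k+1}=\sum_{i+j=k-1}W_iW_j+u\sum_jt_jW_{k+j-1}\qquad(k\ge0).$$
Given $W_0=z$, this determines all $W_k$, by induction on the power of $u$ and then on $k$. Equivalently, $W=\sum_kW_kx^{-k-1}$ is the unique series $z/x+O(x^{-2})$ for which $VW-W^2$ is a polynomial in $x$.

Put $\Delta=(x-S)^2-4R$. As series in $1/x$,
$$\Big\langle\frac1{x-X}\Big\rangle=\sum_i\binom{2i}{i}\frac{R^i}{(x-S)^{2i+1}}=\frac1{\sqrt\Delta}.$$
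Let $M$ be the polynomial $\big\langle\frac{V(x)-V(X)}{x-X}\big\rangle$. By (7),
$$\widetilde W:=\frac{V-M\sqrt\Delta}{2}=\frac{\sqrt\Delta}{2}\Big\langle\frac{V(X)}{x-X}\Big\rangle=\frac zx+O(x^{-2}).$$
Since $V\widetilde W-\widetilde W^2=(V^2-M^2\Delta)/4$ is a polynomial, $\widetilde W=W$.

Consequently $\sqrt\Delta\,\partial_zW=-\frac12\Delta\,\partial_zM-\frac14M\,\partial_z\Delta$ is a polynomial in $x$. It is also $1+O(1/x)$, so it equals $1$. Thus $\partial_zW=\langle(x-X)^{-1}\rangle$, as required.

**Differential algebraicity.** We have $U=T^{p-1}$ and $H=T^p$, where $T=x+T^{p-1}$. The series $\theta,\Phi_1,\Phi_2$ are the diagonals in $(a,b)$ of the algebraic series $H(a+b+s)$, $aU(a+b+s)$, $U(a+b+s)$. So they are D-finite.

Hence $R$, $S$ and the values at $(R,S)$ of these three series and all their partial derivatives generate a field of finite transcendence degree over $\mathbb Q(u)$. This field contains $R'$ and $S'$, because differentiating (1) gives a linear system for them whose determinant is $1$ at $u=0$. So the field is closed under $\partial_z$. It contains $F',F'',\dots$, which are therefore algebraically dependent. ∎

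## 3. An integral for the coefficients

Since $kt_k^c=\frac p{p-2}(k-2)t_k$, we have
$$\tfrac{p-2}{p}\,uH'=u(xU'-U)=2V-(xV)'.$$
Differentiate $F'=\langle H(X)\rangle$, using $\partial_zX=S'+R'/w$ and (7):
$$\tfrac{p-2}{p}\,uF''=2\langle V(X)\,\partial_zX\rangle-\partial_z\langle XV(X)\rangle=2\Big(\frac{zR'}R-1\Big).\tag{8}$$
This is a relative of the classical formula $\log(R/z)$ for the second derivative of the planar free energy.

Fix a real $u\ne0$. Suppose that $z=\Omega(y)$, $R=r(y)$ is an analytic parametrization near $y=0$, with $\Omega(0)=0\ne\Omega'(0)$. Put $\Lambda=r'/r$. The coefficient of $z^m$ in $zR'/R$ is the residue of $z^{-m}\,dR/R$. So for $n\ge3$,
$$\boxed{\,f_n=\frac{2p}{(p-2)\,u}\,\frac{I_{n-2}}{n(n-1)},\qquad I_m=\frac1{2\pi i}\oint\frac{\Lambda(y)}{\Omega(y)^m}\,dy,\,}\tag{9}$$
where the contour is a small circle around $0$.

## 4. The case $u\ge0$

For $u=0$ we have $R=z$ and $S=0$. By Theorem 1, $f_{m+2}$ equals
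$$\frac{4\,(3m)!}{(m-1)!\,(m+1)!\,(m+2)!}\quad(p=4),\qquad \frac{3\,(4m)!}{(2m-1)!\,(m+1)!\,(m+2)!}\quad(p=3).$$
Stirling's formula gives the claim, with
$$(\rho_0,c_0)=\Big(\frac1{27},\frac{2\sqrt3}{27^2\pi}\Big)\quad(p=4),\qquad (\rho_0,c_0)=\Big(\frac1{64},\frac{3\sqrt2}{64^2\pi}\Big)\quad(p=3).\tag{10}$$
(The quartic value $2/(9\sqrt3\pi)$ printed in the preprint of [BC] is $27c_0$, the constant for $f_{n+1}$.)

Now let $u>0$. Define the series $\tilde S(x)$ by $\tilde S=u\Phi_2(x,\tilde S)$ and $\tilde S(0)=0$, and put $\Phi(x)=\Phi_1(x,\tilde S(x))$. For $p=4$ we have $\tilde S=0$, so this is the $\Phi$ of Theorem 2. In both cases $R=z+u\Phi(R)$. The series $\Phi$ has nonnegative coefficients and starts with a positive multiple of $x^2$.

**Claim.** There is $\tau>0$ inside the disc of convergence of $\Phi$ with $u\Phi'(\tau)=1$.

For $p=4$ this holds because $\Phi'(x)=K_{1/3}(27x)-1$ increases from $0$ to $\infty$ on $[0,1/27)$.

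For $p=3$, we have $U(x)=\frac12(1-\sqrt{1-4x})-x$. So the $\Phi_i$ converge near every point of $\mathcal P=\{x,s\ge0:\ s+2\sqrt x<1/4\}$. Expanding $\langle U'(w+s+x/w)\rangle$ gives
$$A:=\partial_x\Phi_1=\partial_s\Phi_2=(1-4s)^{-1/2}K_{1/4}\big(64x/(1-4s)^2\big)-1,$$
which tends to $\infty$ as $s+2\sqrt x\to1/4$.

Let $\tau\in(0,1/64]$ be the supremum of those $x$ for which $\tilde S(x)$ converges, $(x,\tilde S(x))\in\mathcal P$, and $u\Phi'(x)<1$. On $(0,\tau)$,
$$uA+u\tilde S'\,\partial_s\Phi_1=u\Phi'<1 .$$
Both summands are positive and increasing, so $\sup uA<1$. Hence the limit point $(\tau,\sigma)$, with $\sigma=\tilde S(\tau^-)$, lies in $\mathcal P$, and the implicit function theorem continues $\tilde S$ through $\tau$. By Pringsheim's theorem $\tilde S$ converges beyond $\tau$, and then so does $\Phi$. Maximality of $\tau$ forces $u\Phi'(\tau)=1$, proving the claim. Substituting $\tilde S'=u\partial_x\Phi_2/(1-u\partial_s\Phi_2)$ gives (3).

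**The estimate.** Use (9) with $\Omega(y)=y-u\Phi(y)$ and $\Lambda=1/y$. For $|y|\le\tau$,
$$|\Omega(y)/y|\ge1-u\Phi(\tau)/\tau>1-u\Phi'(\tau)=0,$$
and the first inequality is strict unless $y=\tau$. So we may integrate over $|y|=\tau$, where $|\Omega|$ attains its minimum $\rho=\Omega(\tau)$ only at $\tau$. Moreover
$$\Omega(\tau e^{i\varphi})=\rho+\tfrac12u\Phi''(\tau)\tau^2\varphi^2+O(\varphi^3).$$
Laplace's method gives $I_m\sim\rho^{-m}\tau^{-1}\sqrt{\rho/(2\pi m\,u\Phi''(\tau))}$. This is the required estimate, with
$$c_u=\frac{2p}{(p-2)u\tau}\sqrt{\frac{\rho^5}{2\pi u\Phi''(\tau)}}.\tag{11}$$

## 5. Integration along the cut

**Lemma.** Let $\Omega(y)$ and $y\Lambda(y)$ be analytic in $D$ and real on $(-\infty,1)$. Suppose that $\Omega'$ and $\Lambda$ extend continuously to $(1,\infty)$ from above. Assume:

**(a)** The only zero of $\Omega$ in $D$ is a simple zero at $0$.

**(b)** For real constants $\kappa>0$, $\gamma\ne0$, $c$ and $\lambda$, as $y\to1$,
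$$\Omega'=-\kappa\log(1-y)+c+O(|1-y|^{1/2}),\qquad \Lambda=\lambda\Omega'+\gamma+O(|1-y|^{1/2}).$$

**(c)** $|\Omega(y)|>\rho:=\Omega(1)>0$ for all real $y>1$, and for all $y\in D$ of large modulus.

Then
$$I_m\sim-\frac{\gamma\,\rho^{1-m}}{\kappa\, m\log^2m}.$$

*Proof.* For $m\ge2$, the function $\Omega'\Omega^{-m}$ has a single-valued primitive. So we may replace $\Lambda$ by $\Lambda-\lambda\Omega'$, which is bounded near $1$.

By (a), we can expand the contour to a fixed large circle together with both sides of the cut. Fix a small $\eta>0$. By (c) and compactness, the part away from $[1,1+\eta]$ contributes $O(\rho_1^{-m})$ for some $\rho_1>\rho$.

Integrating (b) along the upper side of the cut gives
$$\Omega(1+h)=\rho+\kappa h\big(\log(1/h)+i\pi\big)+(c+\kappa)h+O(h^{3/2}).$$
So $\Omega(1+h)=\rho\,e^{\alpha(h)+i\omega(h)}$, where $\alpha\sim ah\log(1/h)$, $\omega\sim\pi ah$ and $a=\kappa/\rho$. Choose $\eta<1/e$ so that $\alpha\ge\frac a2h\log(1/h)$ on $(0,\eta]$. The integrand takes conjugate values on the two sides of the cut. Hence, up to an exponentially small error,
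$$\rho^mI_m=\frac1\pi\int_0^\eta e^{-m\alpha(h)}\Big(-\gamma\sin\big(m\omega(h)\big)+O(\sqrt h)\Big)\,dh .$$

The range $h\ge m^{-1/2}$ contributes $O(e^{-a\sqrt m/2})$. In the remaining range put $h=t/(m\log m)$. For fixed $t>0$,
$$m\alpha\to at,\qquad \sin(m\omega)\log m\to\pi at,\qquad \sqrt h\,\log m\to0 .$$
Throughout that range, $m\alpha\ge at/4$, $|\sin(m\omega)|\log m=O(t)$ and $\sqrt h\log m\le\sqrt t$. By dominated convergence,
$$m(\log m)^2\rho^mI_m\longrightarrow-\gamma\int_0^\infty at\,e^{-at}\,dt=-\gamma/a.\qquad∎$$

Write $v=-u\in(0,1]$ when $u<0$. Whenever the Lemma applies, (9) gives
$$f_n\sim\frac{2p}{p-2}\,\frac{\gamma\rho^3}{v\kappa}\;\frac{\rho^{-n}}{n^3\log^2n}.\tag{12}$$

## 6. Quartic maps

**The estimate for $u<0$.** Take $R=y/27$. Then
$$\Lambda=1/y,\qquad \Omega(y)=y/27+v\Phi(y/27),\qquad 27\,\Omega'=1-v+vK_{1/3}.$$
For $y\in D$, the number $(1-ty)^{-1/3}$ has argument in $(-\pi/3,\pi/3)$. So (6) gives
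$$27\operatorname{Re}\Omega'(y)\ge\tfrac12(1+|y|)^{-1/3}.$$
Averaging over the segment $[0,y]$ gives the same bound for $27\operatorname{Re}(\Omega(y)/y)$. This proves (a), and shows that $|\Omega|\to\infty$ at infinity. The bound also shows that $\operatorname{Re}\Omega$ increases strictly along the cut, which proves (c).

By (6), condition (b) holds with $\kappa=\sqrt3\,v/(54\pi)$, $\lambda=0$ and $\gamma=1$. So (12) holds, and
$$c_u=72\sqrt3\,\pi\rho_u^3/u^2.\tag{13}$$
Finally, Gauss's sum gives $\int_0^1K_{1/3}={}_2F_1(\frac13,\frac23;2;1)=9\sqrt3/(4\pi)$. Hence $\rho_u=\Omega(1)$ is given by (2).

**Regularity of $\rho_u$.** For $u\ne0$, both $\tau$ and $\rho_u$ are analytic in $u$, and $d\rho_u/du=-\Phi(\tau)<0$. Put $\varepsilon(u)=1-27\tau$, which is continuous and vanishes for $u\le0$. For $u>0$, (6) turns $u\Phi'(\tau)=1$ into
$$\varepsilon=G(\varepsilon,u):=\exp\frac{\tilde P(\varepsilon)-1-1/u}{P(\varepsilon)},\qquad P(0)=\frac{\sqrt3}{2\pi}.$$
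Extended by $0$ for $u\le0$, the function $G$ is $C^\infty$ near $(0,0)$, and $\partial_\varepsilon G(0,0)=0$. By the implicit function theorem, $\varepsilon(u)$ is $C^\infty$. Since $\varepsilon'(0)=0$, so is $d^2\rho_u/du^2=\varepsilon'(u)/(27u)$. This second derivative vanishes for $u<0$ but not for $u>0$, so $\rho_u$ is not analytic at $0$.

Since $\varepsilon=O(u)$, the equation for $\varepsilon$ gives $\log\varepsilon=-2\pi/(\sqrt3u)+O(1)$ as $u\to0^+$. The error in (2) is
$$-\varepsilon/27+u\big(\Phi(1/27)-\Phi(\tau)\big)=O\big(\varepsilon+u\varepsilon|\log\varepsilon|\big)=O(\varepsilon).$$
This completes the quartic case. ∎

## 7. Cubic maps with $u<0$

We use the coordinate $y=64R/(1-4S)^2$. Up to normalization, this coordinate and the functions $E,B$ below appear in [BC, §4.3].

### Parametrization and condition (a)

On setting $w=\sqrt R\,e^{i\varphi}$, the bracket $\langle\cdot\rangle$ becomes the mean over $\varphi$, and $X=S+2\sqrt R\cos\varphi$. These means continue the $\Phi_i(x,s)$ to all real $(x,s)$ with $x\ge0$ and $s+2\sqrt x\le1/4$.

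For $y\in D$ put $Y=(1-\sqrt y\cos\varphi)^{1/2}$, so that $\operatorname{Re}Y>0$. The functions
$$E=\langle Y\rangle,\qquad B=2\langle Y^{-1}\sin^2\varphi\rangle,\qquad K=\langle Y^{-1}\rangle$$
do not depend on the sign of $\sqrt y$. They are analytic in $D$ and have positive real parts. They satisfy
$$K=K_{1/4},\qquad (yB)'=K,\qquad 4yE'=E-K,\qquad \langle Y\cos\varphi\rangle=-\sqrt y\,B/4.\tag{14}$$
The first two identities follow by termwise expansion, the third from $4y\,\partial_yY=Y-Y^{-1}$, and the last by integration by parts.

Define
$$Q=(v^2E^2+1-v^2)^{1/2},\qquad \delta=\frac{1+v}{Q+vE}.$$
Since $\operatorname{Re}E>0$, the function $Q$ is analytic and nonzero in $D$, with argument between $0$ and $\arg E$. So $\delta$ is analytic, $\delta(0)=1$, and
$$|\arg\delta|\le|\arg E|<\frac\pi2,\qquad (1-v)\delta^2+2vE\delta=1+v,\qquad Q=(1-v)\delta+vE.\tag{15}$$

Take $S=(1-\delta^2)/4$ and $R=y\delta^4/64$. For small $y$, and for $0\le y\le1$, we have $\sqrt{1-4X}=\delta Y$. Hence
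$$4V(X)=1+v-(1-v)\delta^2Y^2-2v\delta Y.$$
By (14) and (15), $\langle V(X)\rangle=0$, and $\langle wV(X)\rangle=\sqrt R\,\langle V(X)\cos\varphi\rangle$ equals
$$\Omega(y):=\frac{y\,\delta^3}{64}\big((1-v)\delta+vB\big).\tag{16}$$
By (7) and uniqueness, $z=\Omega(y)$ parametrizes the solution of (1). Condition (a) holds because $\delta$ and $B$ have positive real parts.

### Condition (c)

For $\operatorname{Im}y>0$ put $\xi=y^{-1/2}$, a point of the fourth quadrant. Then
$$e:=y^{-1/4}E=\frac1\pi\int_{-1}^1\frac{(\xi-x)^{1/2}}{\sqrt{1-x^2}}\,dx,\qquad b:=y^{1/4}B=\frac2\pi\int_{-1}^1\frac{\sqrt{1-x^2}}{(\xi-x)^{1/2}}\,dx .$$
By uniform integrability, both are continuous in $\xi$ on the closed quadrant.

The cut, with its two ends, corresponds to $0\le\xi\le1$. There put $k=(1+\xi)/2$ and $k'=1-k\le k$. Substitute $x=-1+2kt$ for $x<\xi$, and $x=1-2k't$ for $x>\xi$. This gives
$$e=kJ(k)-ik'J(k'),\qquad J(k)=\frac{\sqrt2}\pi\int_0^1\sqrt{\frac{1-t}{t(1-kt)}}\,dt,$$
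$$\operatorname{Re}b=\frac{4\sqrt2\,k}\pi\int_0^1\sqrt{\frac{t(1-kt)}{1-t}}\,dt .$$

Let a subscript $1$ denote the value at $y=1$. Then $E_1=J(1)=2\sqrt2/\pi$ and $B_1=4E_1/3$. Since $J$ increases and $k^2+k'^2\le k$, we have $|e|\le\sqrt k\,J(k)$. Therefore
$$|e|\le\sqrt k\,E_1,\qquad \operatorname{Re}e\ge\sqrt k\,|e|>0,\qquad \operatorname{Re}b\ge kB_1.\tag{17}$$
In particular $Q$ and $\delta$ extend continuously to the cut, and (15) holds there.

Let $y>1$ and put $\nu=y^{1/4}\sqrt k=\sqrt{(1+\sqrt y)/2}\ge1$. Then $|E|\le\nu E_1$, so (15) gives
$$1+v\le(1-v)(\nu|\delta|)^2+2vE_1\,\nu|\delta| .$$
The right side is increasing in $\nu|\delta|$, and equals $1+v$ when $\nu|\delta|=\delta_1$. Hence $|\delta|\ge\delta_1/\nu$. By (15) and (17), also $\operatorname{Re}\delta\ge\sqrt k\,|\delta|\ge y^{-1/4}\delta_1$. Inserting these bounds in (16),
$$|\Omega(y)|\ge\frac y{64}\cdot\frac{\delta_1^3}{\nu^3}\cdot y^{-1/4}\,k\big((1-v)\delta_1+vB_1\big)=\frac{\Omega(1)}{\sqrt k}>\Omega(1).\tag{18}$$

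As $y\to\infty$ in the closed upper half-plane, $e$ and $b$ converge, and the limit of $e$ is nonzero. So $Q\sim vE$, the quantity $y^{1/4}\delta$ converges, and $\Omega$ has a limit. By (18), that limit has modulus at least $\sqrt2\,\Omega(1)$. Conjugation handles the lower half-plane, and (c) follows.

### Condition (b)

Put $N=v(K-E)$. Differentiating the quadratic equation in (15) and using (14) gives $4y\delta'/\delta=N/Q$. Hence
$$y\Lambda=1+\frac NQ,\qquad 64\,\Omega'=\delta^3\Big(Q+N+\big((1-v)\delta+\tfrac34vB\big)\frac NQ\Big).\tag{19}$$
Both expressions extend continuously to $(1,\infty)$.

Near $y=1$, (6) and (14) show that $N=O(|\log(1-y)|)$, and that $E,B,Q,\delta$ differ from their values at $1$ by $O(|(1-y)\log(1-y)|)$. Also $(1-v)\delta_1+\frac34vB_1=Q_1$. So, up to errors $O(|1-y|^{1/2})$, (19) reads
$$\Lambda=1+N/Q_1,\qquad 64\,\Omega'=\delta_1^3(Q_1+2N).$$
By (6), this is (b), with
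$$\kappa=\frac{\sqrt2\,v\,\delta_1^3}{64\pi},\qquad\lambda=\frac{32}{\delta_1^3Q_1},\qquad\gamma=\frac12 .$$
Thus (12) holds, with
$$\rho_u=\Omega(1)=\frac{\delta_1^3(3Q_1+vE_1)}{192},\qquad c_u=\frac{96\sqrt2\,\pi\rho_u^3}{u^2\delta_1^3}=-\beta\rho_u^2.\tag{20}$$
The last equality uses $Q_1=q/\pi$.

### The remaining assertions

At $y=1$, the parametrization gives the point $(\tau,\sigma)=(\delta_1^4/64,\ (1-\delta_1^2)/4)$ and the equations stated for it. For $v<1$, substituting $\delta_1=(Q_1-vE_1)/(1-v)$ in (20) and expanding gives (4). For $v=1$ we have $\delta_1=1/E_1$, so $\rho_{-1}=\pi^2/384$.

To prove (5), write $\rho=\rho_u$ and $F''(z)=\sum_m a_m(z/\rho)^m$. By (20), $a_m\sim-\beta/(m\log^2m)$. Put $z=\rho\exp(-1/L)$ and let $L\to\infty$. Both $L^{-1}\sum_{m\le L}m|a_m|$ and $\sum_{m>L}|a_m|\exp(-m/L)$ are $O(\log^{-2}L)$. Therefore
$$F''(\rho)-F''(z)=\sum_{m>L}a_m+O(\log^{-2}L)\sim\frac{-\beta}{\log L}\sim\frac{\beta}{\log(\rho-z)} .$$
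Integrating from $z$ to $\rho$ gives (5). This completes the proof of Theorem 2. ∎
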